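\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Fp}{{\mathbb F}_{\!p}}
\newcommand{\T}{{\cal T}}
\newcommand{\M}{{\cal M}}
\newcommand{\ann}{{\mathfrak a}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\m}{\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{example}{\par\medskip\noindent\refstepcounter{equation}{\bf Example \theequation} }{\par\medskip}

\title{Signed Shape Tilings by Arbitrary Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
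\begin{document}

\maketitle

\begin{abstract}
We determine when a polytope in $\R^d$ is a $\Q$-weighted or
$\Z$-weighted sum of finitely many rescaled translates of tiles from a
given set. The tiles may be any weighted polytopes with real vertices.
Over $\Q$ the only obstructions are finitely many moments of the
corners of the target. Over $\Z$ the only further obstructions are sums
of corner weights along affine subspaces. For finitely many tiles with
algebraic vertices the problem is therefore decidable. When the target
is a cube and the tile is made of boxes, the criterion takes an
explicit form, which extends Keating's theorems on rational planar
tiles to all real coordinates and all dimensions.
\end{abstract}

\section{Introduction} \label{intro}

A classical theorem of Dehn \cite{dehn} says that a rectangle which can
be cut into finitely many squares has commensurable sides. Freiling and
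Rinne \cite{FR} and Laczkovich and Szekeres \cite{LS} found the
rectangles whose similar copies tile a square: the ratio of the sides
must be an algebraic number whose conjugates all have positive real
part. One may also let the tiles overlap and carry weights of either
sign. Signed tilings of a rectangle by rectangles of prescribed shapes
are treated by Keating and King in \cite{KK1}, and signed tilings of a
union of rectangles by squares in \cite{KK2} and \cite{FHTW}.

The work closest to ours is Keating's paper \cite{K}. It takes one
planar tile $T$, built from axis-parallel rectangles with rational
corners, and asks whether rescaled translates of $T$ give a signed
tiling of a square. With rational weights they do exactly when the
weighted area of $T$ is nonzero \cite[Th.\,3.1]{K}. With integer
weights there is one more condition \cite[Th.\,4.2]{K}: if $T$ is
scaled to consist of unit lattice squares, then for each rational
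$\mu\neq0$ the total weights of the squares centered on the various
lines of slope $\mu$ must have gcd 1. Here we solve the problem with no
restriction on the dimension, the coordinates, the directions of the
faces, the number of prototiles, or the polytope to be tiled.

Let $V=\R^d$, and let $A$ be $\Z$ or $\Q$. An {\em $A$-weighted tile}
is a finite $A$-linear combination of indicator functions of
$d$-dimensional simplices in $V$. Tiles which agree almost everywhere
are identified. Any finite union of polytopes is thus a tile. For
$\rho>0$ let $T(\rho)$ be the tile $x\mapsto T(x/\rho)$. Following
\cite{K}, we say that a set $\T$ of $A$-weighted tiles {\em
$A$-shapetiles} $U$ if $U$ is a finite $A$-linear combination of
translates of tiles $T(\rho)$ with $T\in\T$ and $\rho>0$. Rotations and
reflections can be permitted by enlarging $\T$. Boxes and cubes have
their edges parallel to the axes unless we say otherwise.

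Each tile has finitely many {\em corners}, and each corner has a
weight, which is a rational function recording the local shape of the
tile. Our two main results are stated in terms of these weights.
Theorem~\ref{Q} says that $\T$ $\Q$-shapetiles a tile $U$ with $n$
corners if and only if the first $n$ moments of the corners of $U$ lie
in a module generated by the moments of the rescaled prototiles.
Theorem~\ref{Z} says that $\T$ $\Z$-shapetiles $U$ if and only if, in
addition, the total corner weight of $U$ on each affine subspace is an
integer combination of total corner weights of prototiles on parallel
subspaces. Both criteria can be tested by an algorithm when $\T$ is
finite and the vertices are algebraic (Corollary~\ref{decide}).

In Section~\ref{cubes} we take $U$ to be a cube. For a tile made of
boxes with real edge lengths, nonzero area is no longer the right
condition. The Dehn tensor of the tile must be symmetric, and its
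volume must stay nonzero when the $d$ coordinates are subjected to $d$
independent field embeddings (Theorem~\ref{boxes}). Both theorems of
\cite{K} are special cases. We also find the boxes whose similar copies
give a signed tiling of a cube, and the rational polygons which
$\Q$-shapetile a square.

The translation of tiling problems into commutative algebra comes from
Barnes \cite{barnes} and Keating \cite{K}. We extend it to polytopes by
means of Brion's formula \cite{brion}. Our key step,
Proposition~\ref{special}, is related to the description of
dilation-invariant semiprime ideals in group algebras by Brookes and
Evans \cite{BE} and Osterburg, Passman and Zalesski\u{\i} \cite{OPZ}.
The ideals we meet are not assumed to be invariant or semiprime, and we
give a direct proof. Separating homogeneous parts by integer dilations
is a standard device in dissection theory (see \cite{had}), and
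rescaling by a high power of a prime is used in \cite[\S4]{K}.

\section{Polynomials and polytopes} \label{polynomials}

For abelian groups $B$ and $G$, write $B[X^G]$ for the group of finite
formal sums $f=\sum_{v\in G}f_vX^v$ with $f_v\in B$. The {\em support}
of $f$ is the set of $v$ with $f_v\neq0$. If $B$ is a ring this is the
group ring of $G$, and it is a domain when $B$ is a domain and $G$ is
torsion-free. Let $N$ be the field $\R(\xi_1,\dots,\xi_d)$ of rational
functions, regarded as a vector space over $\Q$. We work with the ring
and the module
\[
R=A[X^V],\qquad F=N[X^V].
\]
For $f$ in $R$ or $F$ and $\rho\in\R$ put
$f^{(\rho)}=\sum_vf_vX^{\rho v}$. Then
$(sf)^{(\rho)}=s^{(\rho)}f^{(\rho)}$ for $s\in R$ and $f\in F$.

The following is a form of Brion's formula.

\begin{lemma} \label{brion}
For each tile $T$ there are unique $r_v(T)\in N$, zero for all but
finitely many $v\in V$, such that
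\[
\widehat T(\xi):=\int_VT(x)e^{\ip{\xi}{x}}\,dx
=\sum_vr_v(T)\,e^{\ip{\xi}{v}}
\]
for all $\xi$ where the right side is defined. Each $r_v(T)$ is zero or
homogeneous of degree $-d$.
\end{lemma}

\proof For a simplex $\Delta$ with vertices $v_0,\dots,v_d$, the
Hermite--Genocchi formula for the divided differences of the
exponential function gives
\begin{equation} \label{simplex}
\widehat\Delta(\xi)=\sum_{i=0}^d
\frac{d!\,{\rm vol}(\Delta)}{\prod_{j\neq i}\ip{\xi}{v_i-v_j}}\,
e^{\ip{\xi}{v_i}}.
\end{equation}
Existence and homogeneity follow by linearity. Uniqueness holds because
distinct exponentials are linearly independent over the rational
functions.~\qed \m

We call $v$ a {\em corner} of $T$, with {\em weight} $r_v(T)$, if
$r_v(T)\neq0$. The polynomial of $T$ is
\[
f_T=\sum_vr_v(T)X^v\in F.
\]

\begin{example} \label{box}
Let $e_1,\dots,e_d$ be the standard basis of $V$, and put $X_i=X^{e_i}$
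and $\omega=1/(\xi_1\cdots\xi_d)$. The box $B$ with lowest corner $b$
and edge lengths $a_1,\dots,a_d$ has
\[
f_B=\omega X^b(X_1^{a_1}-1)\cdots(X_d^{a_d}-1).
\]
So for planar tiles made of rectangles, $f_T$ is $\omega$ times the
polynomial used in \cite{K}.
\end{example}

Say that an $R$-submodule $J\subset F$ is {\em stable} if
$f^{(\rho)}\in J$ whenever $f\in J$ and $\rho>0$. Given a set $\T$ of
$A$-weighted tiles, let $J_A(\T)$ be the $R$-submodule generated by the
$f_T^{(\rho)}$ with $T\in\T$ and $\rho>0$. It is stable.

\begin{prop} \label{module}
The set $\T$ $A$-shapetiles $U$ if and only if $f_U\in J_A(\T)$.
\end{prop}

\proof The map $T\mapsto f_T$ is linear, and it is injective by the
uniqueness theorem for Fourier transforms. Translating $T$ by $w$
multiplies $\widehat T$ by $e^{\ip{\xi}{w}}$, and so multiplies $f_T$
by $X^w$. Since $\widehat{T(\rho)}(\xi)=\rho^d\,\widehat T(\rho\xi)$
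and the weights have degree $-d$, we have $f_{T(\rho)}=f_T^{(\rho)}$.
Thus $J_A(\T)$ consists of the polynomials of the tiles that $\T$
$A$-shapetiles.~\qed \m

The rescalings of a polynomial satisfy a linear recurrence.

\begin{lemma} \label{recurrence}
Suppose the support of $f\in F$ has $n$ elements, and let
$\rho,h\in\R$. Then $f^{(\rho)}$ is an $R$-linear combination of
$f^{(\rho+h)},\dots,f^{(\rho+nh)}$. In particular, a stable submodule
which contains $f$ contains $f^{(\rho)}$ for every real $\rho$.
\end{lemma}

\proof Write $\prod_v(t-X^{hv})=\sum_{j=0}^nc_jt^j$, where $v$ runs
over the support of $f$. Then
\[
\sum_{j=0}^nc_jf^{(\rho+jh)}
=\sum_vf_vX^{\rho v}\sum_{j=0}^nc_j(X^{hv})^j=0,
\]
and $c_0$ is a unit of $R$. For the last assertion take
$h>|\rho|$.~\qed \m

Let $W$ be a real linear subspace of $V$. Let $p$ be 0 or a prime, with
$p=0$ if $A=\Q$. Define $P(W,p)$ to be the kernel of the natural map
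\[
R\longrightarrow(A/pA)[X^{V/W}].
\]
This ideal is prime, since $V/W$ is torsion-free. For $\rho>0$ it is
preserved by the automorphism $s\mapsto s^{(\rho)}$ of $R$. The next
result shows that these are the only primes which can obstruct a
tiling.

\begin{prop} \label{special}
Let $J\subset F$ be a stable submodule, let $u\in F$, and put
$\ann=\{s\in R:su\in J\}$. If $Q$ is a prime ideal containing $\ann$,
then $\ann\subset P(W,p)\subset Q$ for some $W$ and $p$.
\end{prop}

\proof Let $E$ be the fraction field of $R/Q$, let $p$ be its
characteristic, and let $\chi(v)\in E^{\times}$ be the image of $X^v$.
The set
\[
W=\{v\in V:\chi(hv)=1\mbox{ for all }h\in\R\}
\]
is a real subspace of $V$. The map $R\to E$ factors through
$(A/pA)[X^{V/W}]$, so $P(W,p)\subset Q$.

Suppose there is $s=\sum_vs_vX^v$ in $\ann$ but not in $P(W,p)$. Let
$n$ be the size of the support of $u$. By Lemma~\ref{recurrence} we
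have $s^{(\rho)}u^{(\rho)}\in J$ for all real $\rho$. By the same
lemma, for each $h\in\R$ the element $u=u^{(1)}$ is an $R$-linear
combination of $u^{(1+h)},\dots,u^{(1+nh)}$. Hence
\begin{equation} \label{product}
\prod_{j=1}^ns^{(1+jh)}\in\ann\subset Q\qquad\mbox{for all }h\in\R.
\end{equation}
For $1\leq j\leq n$ put
\[
\theta_j=\sum_vs_v\,\chi(v)\,X^{jv+W}\in E[X^{V/W}].
\]
The function $\chi$ is constant on cosets of $W$, multiplication by $j$
is injective on $V/W$, and the sum of the $s_v$ over some coset of $W$
is nonzero in $E$. Therefore $\theta_j\neq0$. As $E[X^{V/W}]$ is a
domain, $\theta_1\cdots\theta_n=\sum_{c\in V/W}b_cX^c$ is nonzero.

For $h\in\R$, the $E$-algebra homomorphism $E[X^{V/W}]\to E$ given by
$X^c\mapsto\chi(hc)$ sends $\theta_j$ to the image of $s^{(1+jh)}$ in
$E$. So (\ref{product}) says that $\sum_cb_c\,\chi(hc)=0$ for all $h$.
By the definition of $W$, the functions $h\mapsto\chi(hc)$ for
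$c\in V/W$ are distinct characters of the additive group $\R$. Distinct
characters are linearly independent over $E$, so all the $b_c$ vanish.
This is a contradiction.~\qed

\section{Rational weights} \label{rational}

Let $S=\Sym_{\Q}(V)$ be the symmetric algebra of $V$ as a vector space
over $\Q$. It is a polynomial ring over $\Q$ in infinitely many
variables. Write $\bar v$ for the element of degree 1 given by
$v\in V$. The {\em $k$th moment} of $f\in F$ is
\[
m_k(f)=\sum_vf_v\otimes\bar v^{\,k}\in N\otimes_{\Q}S,
\]
where $\bar v^{\,0}=1$. For a tile $T$ put $m_k(T)=m_k(f_T)$. Let
$\M(\T)$ be the graded $S$-submodule of $N\otimes_{\Q}S$ generated by
the $m_k(T(\rho))$ with $T\in\T$, $\rho>0$ and $k\geq0$.

\begin{theorem} \label{Q}
Let $\T$ be any set of $\Q$-weighted tiles in $\R^d$, and let $U$ be a
$\Q$-weighted tile with $n$ corners. Then $\T$ $\Q$-shapetiles $U$ if
and only if $m_k(U)\in\M(\T)$ for $0\leq k\leq n-1$.
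\end{theorem}

\proof Take $A=\Q$, and put $J=J_{\Q}(\T)$ and $u=f_U$. The identity
\[
m_k(X^wf)=\sum_{j=0}^k\binom{k}{j}\bar w^{\,k-j}m_j(f)
\]
shows that all moments of all elements of $J$ lie in $\M(\T)$. So the
condition is necessary.

Now assume that it holds. Then $m_0(u),\dots,m_{n-1}(u)$ are $S$-linear
combinations of moments of finitely many elements
$g_1,\dots,g_r\in J$. Choose a finitely generated subgroup
$\Gamma\subset V$ which contains the supports of $u,g_1,\dots,g_r$, and
which is so large that the coefficients of these combinations lie in
the subalgebra $S'$ generated by $\{\bar\gamma:\gamma\in\Gamma\}$. The
sequence $(m_k(u))_{k\geq0}$ satisfies the linear recurrence with
characteristic polynomial $\prod_v(t-\bar v)\in S'[t]$, where $v$ runs
over the $n$ corners of $U$. Therefore {\em every} moment of $u$ is an
$S'$-linear combination of moments of the $g_i$.

Let $N'\subset N$ be the $\Q$-span of the coefficients of
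$u,g_1,\dots,g_r$. Then $F'=N'[X^{\Gamma}]$ is a finitely generated
module over the Noetherian ring $R'=\Q[X^{\Gamma}]$. Let $I\subset R'$
be the ideal generated by the $X^{\gamma}-1$ for $\gamma\in\Gamma$. Let
$J'\subset F'\cap J$ be the $R'$-module generated by the $g_i^{(j)}$
with $j$ a positive integer.

\begin{lemma} \label{approx}
For every $l\geq1$ we have $u\in J'+I^lF'$.
\end{lemma}

\proof Let $\gamma_1,\dots,\gamma_q$ be a basis of the free abelian
group $\Gamma$. Then $S'$ is the polynomial ring on
$\bar\gamma_1,\dots,\bar\gamma_q$. Let ${\mathfrak n}$ be the ideal
generated by these variables. The substitution
$X^{\gamma}\mapsto\exp(\bar\gamma)$ sends $X^{\gamma_i}-1$ to
$\bar\gamma_i$ plus terms of higher degree, so it induces a ring
isomorphism $R'/I^l\cong S'/{\mathfrak n}^l$. Tensoring with $N'$ gives
a compatible isomorphism of modules
\[
\Phi:F'/I^lF'\longrightarrow N'\otimes_{\Q}(S'/{\mathfrak n}^l),\qquad
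\Phi(f)=\sum_{k<l}\frac{m_k(f)}{k!}.
\]
The image of $J'$ under $\Phi$ is an $S'$-submodule which contains
\[
\Phi(g_i^{(j)})=\sum_{k<l}j^k\,\frac{m_k(g_i)}{k!}
\qquad(1\leq j\leq l).
\]
The Vandermonde matrix $(j^k)$ is invertible, so this image contains
the classes of all the moments of the $g_i$. Hence it contains the
classes of all the moments of $u$, and so it contains
$\Phi(u)$.~\qed \m

Krull's intersection theorem \cite[Th.\,10.17]{AM} states that if $G$
is a finitely generated module over a Noetherian ring and $I$ is an
ideal, then each element of $\bigcap_lI^lG$ is annihilated by an
element of $1+I$. Applying this to $G=F'/J'$, we get $s\in1+I$ with
$su\in J'\subset J$. The coefficients of $s$ sum to 1, so $s$ lies in
none of the ideals $P(W,0)$. By Proposition~\ref{special} no prime
ideal contains $\{s\in R:su\in J\}$. Therefore $u\in J$, and
Theorem~\ref{Q} follows from Proposition~\ref{module}.~\qed \m

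In applying the theorem one can stay inside the field generated by the
data.

\begin{cor} \label{field}
Let $K$ be a subfield of $\R$ such that the corners of $U$ and of all
$T\in\T$ lie in $K^d$. Then Theorem~\ref{Q} remains true with $\M(\T)$
replaced by the $\Sym_{\Q}(K^d)$-module $\M_K(\T)$ generated by the
$m_k(f_T^{(\rho)})$ with $T\in\T$, $\rho\in K$ and $k\geq0$.
\end{cor}

\proof By Lemma~\ref{recurrence} we have $f_T^{(\rho)}\in J_{\Q}(\T)$
for all $\rho\in K$, so $\M_K(\T)\subset\M(\T)$. Choose a $K$-linear
map $\phi:\R\to K$ with $\phi(1)=1$. Applied to each coordinate, it
induces a ring homomorphism $S\to\Sym_{\Q}(K^d)$. The resulting map on
$N\otimes_{\Q}S$ fixes $m_k(U)$ and sends $m_k(f_T^{(\rho)})$ to
$m_k(f_T^{(\phi(\rho))})$. So $m_k(U)\in\M(\T)$ implies
$m_k(U)\in\M_K(\T)$.~\qed

\begin{example}
The range of $k$ in Theorem~\ref{Q} cannot be shortened. Let $d=1$ and
$n\geq2$, and let $T,U$ be the tiles with $f_T=\omega(X_1-1)^n$ and
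$f_U=\omega(X_1-1)^{n-1}$. Then $U$ has $n$ corners, and $m_k(U)=0$ for
$k<n-1$. But $m_{n-1}(U)\neq0$, while $\M(\{T\})$ is zero in degrees
less than $n$.
\end{example}

\section{Integer weights} \label{integer}

For an affine subspace $L\subset V$ and $f\in F$ put
\[
f|_L=\sum_{v\in L}f_vX^v\in F,\qquad r_L(f)=\sum_{v\in L}f_v\in N.
\]
For a tile $T$ write $r_L(T)=r_L(f_T)$; this is the total weight of the
corners of $T$ on $L$. Given a linear subspace $W\subset V$, let
$\Lambda_W(\T)$ be the additive subgroup of $N$ generated by the
$r_L(T)$ with $T\in\T$ and $L$ a translate of $W$.

\begin{theorem} \label{Z}
Let $\T$ be any set of $\Z$-weighted tiles in $\R^d$, and let $U$ be a
$\Z$-weighted tile with $n$ corners. Then $\T$ $\Z$-shapetiles $U$ if
and only if both of the following hold:
\begin{enumerate}
\item $m_k(U)\in\M(\T)$ for $0\leq k\leq n-1$.
\item $r_L(U)\in\Lambda_W(\T)$ for every linear subspace $W\subset V$
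and every translate $L$ of $W$.
\end{enumerate}
\end{theorem}

\proof Condition 1 is necessary by Theorem~\ref{Q}. Translations and
rescalings of $V$ permute the translates of $W$ and preserve corner
weights, so condition 2 is necessary as well.

Assume that both conditions hold. Take $A=\Z$, and put $J=J_{\Z}(\T)$,
$u=f_U$ and $\ann=\{s\in R:su\in J\}$. Clearing denominators in the
tiling given by Theorem~\ref{Q}, we see that $\ann$ contains a positive
integer. Suppose that $u\notin J$, and let $P$ be minimal among the
prime ideals containing $\ann$. By Proposition~\ref{special} we have
$P=P(W,p)$ for some $W$ and $p$, and $p\neq0$ because $P$ contains a
positive integer. Define
\[
J^*=\{f\in F:sf\in J\mbox{ for some }s\in R\setminus P\}.
\]
This is a submodule of $F$. It is stable, because $J$ and $P$ are
preserved by positive rescalings. Since $\ann\subset P$ we have
$u\notin J^*$. We will reach a contradiction with the help of two
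lemmas.

\begin{lemma} \label{nilpotent}
For each $x\in P$ and each integer $j\geq1$ there is $e\geq0$ such that
$x^eu^{(j)}\in J^*$.
\end{lemma}

\proof Put $z=x^{(1/j)}\in P$. The set
$\{sz^e:s\in R\setminus P,\ e\geq0\}$ is multiplicatively closed. If it
were disjoint from $\ann$, it would be disjoint from some prime
containing $\ann$. That prime would lie in $P$ and omit $z$, contrary
to the minimality of $P$. Hence $z^eu\in J^*$ for some $e$. Now rescale
by $j$.~\qed

\begin{lemma} \label{slice}
If $f\in J$ and $L$ is a translate of $W$, then $f|_L\in J^*$.
\end{lemma}

\proof Let $D$ and $D'$ be the parts of the support of $f$ inside and
outside $L$. Put
\[
\varphi(t)=\prod_{v'\in D'}(t-X^{v'}),\qquad
s=\prod_{v\in D}\varphi(X^v),\qquad
\psi(t)=s-\prod_{v\in D}\bigl(\varphi(X^v)-\varphi(t)\bigr).
\]
Then $\psi(X^v)=s$ for $v\in D$, and $\psi(X^{v'})=0$ for $v'\in D'$.
Writing $\psi(t)=\sum_{j\geq0}\psi_jt^j$ with $\psi_j\in R$, we get
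\[
s\,f|_L=\sum_v\psi(X^v)f_vX^v=\sum_{j\geq0}\psi_jf^{(j+1)}\in J.
\]
The element $s$ is a product of factors $X^v-X^{v'}$ with
$v-v'\notin W$. None of these factors is in $P$, so
$s\notin P$.~\qed \m

Let $L$ be one of the finitely many translates of $W$ which contain a
corner of $U$. By condition 2, $r_L(u)$ is an integer combination of
sums $r_{L'}(T)$ with $T\in\T$ and $L'$ a translate of $W$. Translating
each such $T$ so that $L'$ moves to $L$, we obtain $g_L\in J$ with
$r_L(g_L)=r_L(u)$. Put
\[
y=u-\sum_Lg_L|_L.
\]
By Lemma~\ref{slice} we have $u-y\in J^*$, and hence
$u^{(j)}-y^{(j)}\in J^*$ for all $j\geq1$. The coefficients of $y$ sum
to zero on every translate of $W$, so we can write
\[
y=\sum_{i=1}^r(X^{w_i}-1)\,y_i\qquad
\mbox{with $w_i\in W$ and $y_i\in F$.}
\]

Let $\Gamma\subset V$ be the group generated by the $w_i$ and the
supports of the $y_i$, and let $N'\subset N$ be the group generated by
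the coefficients of the $y_i$. Then $F'=N'[X^{\Gamma}]$ is a finitely
generated module over the Noetherian ring $R'=\Z[X^{\Gamma}]$. Let
$I\subset R'$ be the ideal generated by $p$ and the $X^{w_i}-1$, so
that $I\subset P$. Let $Y\subset F'$ be the $R'$-module generated by
the $y^{(j)}$ with $j$ a positive integer. Finitely many of the
$y^{(j)}$ generate $Y$. By Lemma~\ref{nilpotent}, each of them is
carried into $J^*$ by a power of each generator of $I$. Therefore
\[
I^eY\subset J^*\qquad\mbox{for some }e\geq0.
\]
The Artin--Rees lemma \cite[Cor.\,10.10]{AM} gives $c\geq0$ such that
$I^lF'\cap Y\subset I^{l-c}Y$ for all $l\geq c$.

If $x\in R'$ and $x-1\in I^k$ with $k\geq1$, then
$1+x+\cdots+x^{p-1}\in I$, and so $x^p-1\in I^{k+1}$. By induction
$X^{p^tw_i}-1\in I^t$ for all $t\geq0$. Taking $t=c+e$, we find that
\[
y^{(p^t)}=\sum_{i=1}^r(X^{p^tw_i}-1)\,y_i^{(p^t)}
\;\in\;I^tF'\cap Y\;\subset\;I^eY\;\subset\;J^*.
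\]
Rescaling by $p^{-t}$ gives $y\in J^*$, and hence $u\in J^*$. This
contradiction shows that $u\in J$, and proves Theorem~\ref{Z}.~\qed

\begin{cor} \label{decide}
Let $A$ be $\Z$ or $\Q$. There is an algorithm which decides whether
$\T$ $A$-shapetiles $U$, when $\T$ is finite and all the tiles are
given as $A$-linear combinations of simplices whose vertices have real
algebraic coordinates.
\end{cor}

\proof Let $K$ be the number field generated by the coordinates. The
corner weights lie in $K(\xi_1,\dots,\xi_d)$ and are computed by
(\ref{simplex}). After putting them over a common denominator we may
regard them as vectors in some $\Q^q$.

By Corollary~\ref{field} the moment condition involves only the parts
of $\M_K(\T)$ of degree less than $n$. Each graded piece of
$\Sym_{\Q}(K^d)$ is finite-dimensional. The map
$\rho\mapsto m_k(f_T^{(\rho)})$ is a polynomial in the coordinates of
$\rho$ with respect to a $\Q$-basis of $K$, and its values span the
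same space as its coefficients. So the moment condition is a finite
system of linear equations over $\Q$.

Let $D$ be the finite set of differences of two corners of the same
tile, taken over the tiles in $\T\cup\{U\}$. The translates of a
subspace $W$ partition the corners of each tile in the same way as the
translates of the span of $D\cap W$. So condition 2 of Theorem~\ref{Z}
need only be checked for subspaces spanned by subsets of $D$. This
amounts to finitely many systems of linear equations to be solved in
integers.~\qed

\section{Tiling a cube} \label{cubes}

All cubes are rescaled translates of $C=[0,1]^d$, so it is enough to
consider $C$. Call a hyperplane through 0 {\em oblique} if it contains
none of $e_1,\dots,e_d$.

\begin{prop} \label{cube}
A set $\T$ of $\Q$-weighted tiles $\Q$-shapetiles a cube if and only if
$\omega\otimes\bar e_1\cdots\bar e_d\in\M(\T)$. A set $\T$ of
$\Z$-weighted tiles $\Z$-shapetiles a cube if and only if, in addition,
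$\omega\in\Lambda_H(\T)$ for every oblique hyperplane $H$.
\end{prop}

\proof The box $B$ of Example~\ref{box} satisfies the identity of
formal power series
\begin{equation} \label{boxmoments}
\sum_{k\geq0}\frac{m_k(B)}{k!}
=\omega\otimes\exp(\bar b)\prod_{i=1}^d
\bigl(\exp(\overline{a_ie_i})-1\bigr).
\end{equation}
So $m_d(C)=d!\,\omega\otimes\bar e_1\cdots\bar e_d$, and every moment
of $C$ is an $S$-multiple of this one. Since $d<2^d$, the first
assertion follows from Theorem~\ref{Q}.

If $H$ is oblique, some translate $L$ of $H$ meets $C$ in a single
corner, and then $r_L(C)=\pm\omega$. So the additional condition is
necessary. Conversely, assume it holds, and let $L$ be a translate of a
subspace $W$. If $W$ contains some $e_i$ then $r_L(C)=0$. Otherwise $W$
lies in an oblique hyperplane $H$, and
$r_L(C)\in\Z\omega\subset\Lambda_H(\T)\subset\Lambda_W(\T)$. Now apply
Theorem~\ref{Z}.~\qed \m

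A {\em box tile} is a tile $T=\sum_jw_jB_j$, where $w_j\in A$ and $B_j$
is a box with real edge lengths $a_{j1},\dots,a_{jd}$. Its polynomial
has the form $\omega\sum_vc_vX^v$ with $c_v\in A$. Its {\em Dehn
tensor} is
\[
\delta(T)=\sum_jw_j\,a_{j1}\otimes\cdots\otimes a_{jd}
\in\R^{\otimes d},
\]
where tensor products are over $\Q$. We will see in (\ref{dehnmoment})
that this depends only on $T$. Let $\Sigma$ be the subring of
$\R^{\otimes d}$ consisting of the tensors fixed by all permutations of
the factors.

\begin{theorem} \label{boxes}
Let $T$ be a box tile as above, and let $K$ be the field generated by
the $a_{ji}$. Then $T$ $\Q$-shapetiles a cube if and only if conditions
1 and 2 below hold. If the $w_j$ are integers, then $T$ $\Z$-shapetiles
a cube if and only if all three conditions hold.
\begin{enumerate}
\item $\delta(T)\in\Sigma$.
\item $\sum_jw_j\,\sigma_1(a_{j1})\cdots\sigma_d(a_{jd})\neq0$ for all
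field embeddings $\sigma_1,\dots,\sigma_d:K\to\C$.
\item For every oblique hyperplane $H$, the integers $\sum_{v\in L}c_v$,
with $L$ running over the translates of $H$, have gcd 1.
\end{enumerate}
\end{theorem}

\proof We begin with a statement about sets of box tiles.

\begin{lemma} \label{tensor}
A set $\T$ of box tiles $\Q$-shapetiles a cube if and only if 1 lies in
the $\Sigma$-module generated by $\{\delta(T):T\in\T\}$.
\end{lemma}

\proof Define $\iota:\R^{\otimes d}\to S$ by
$\iota(a_1\otimes\cdots\otimes a_d)=\prod_i\overline{a_ie_i}$. This map
is injective, since $S$ is the tensor product of the algebras
$\Sym_{\Q}(\R e_i)$. By (\ref{boxmoments}), every box tile $T$
satisfies
\begin{equation} \label{dehnmoment}
m_k(T)=0\quad(k<d),\qquad m_d(T)=d!\,\omega\otimes\iota(\delta(T)).
\end{equation}
Also $\delta(T(\rho))=\rho^{\otimes d}\delta(T)$. By
Proposition~\ref{cube}, $\T$ therefore $\Q$-shapetiles a cube if and
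only if 1 is in the $\Q$-span of the elements
$\rho^{\otimes d}\delta(T)$ with $\rho>0$ and $T\in\T$. It remains to
note that the $\rho^{\otimes d}$ span $\Sigma$. Indeed, $\Sigma$ is
spanned by the sums
\[
\sum_{\pi}a_{\pi(1)}\otimes\cdots\otimes a_{\pi(d)}
=\sum_{\emptyset\neq D\subset\{1,\dots,d\}}(-1)^{d-|D|}
\Bigl(\sum_{i\in D}a_i\Bigr)^{\otimes d}
\]
with all $a_i>0$, where $\pi$ runs over the permutations of
$\{1,\dots,d\}$.~\qed

\begin{lemma} \label{unit}
Let $K$ be a countable subfield of $\R$. An element
$\delta\in K^{\otimes d}$ is a unit of $\R^{\otimes d}$ if and only if
it has nonzero image under every ring homomorphism
$K^{\otimes d}\to\C$.
\end{lemma}

\proof Let $\phi:\R\to K$ be $K$-linear with $\phi(1)=1$. Then
$\phi^{\otimes d}$ carries an inverse of $\delta$ in $\R^{\otimes d}$
to an inverse in $K^{\otimes d}$. So $\delta$ is a unit of
$\R^{\otimes d}$ if and only if it lies in no maximal ideal of
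$K^{\otimes d}$. The residue field of such an ideal is countable and of
characteristic 0, and so embeds in $\C$.~\qed \m

The inverse of a unit fixed by all permutations is again fixed by them.
So Lemma~\ref{tensor} shows that $T$ $\Q$-shapetiles a cube if and only
if $\delta(T)$ lies in $\Sigma$ and is a unit of $\R^{\otimes d}$. Ring
homomorphisms $K^{\otimes d}\to\C$ correspond to $d$-tuples of
embeddings of $K$, so by Lemma~\ref{unit} this is equivalent to
conditions 1 and 2. Condition 3 says that $\omega\in\Lambda_H(\{T\})$
for every oblique $H$. Theorem~\ref{boxes} now follows from
Proposition~\ref{cube}.~\qed

\begin{example}
Suppose $T$ consists of unit lattice cubes, and the cube with lowest
corner $z\in\Z^d$ has weight $w_z$. Conditions 1 and 2 then reduce to
$\sum_zw_z\neq0$. For integer weights, condition 3 says that
\[
\sum_vc_vX^v=(X_1-1)\cdots(X_d-1)\sum_zw_zX^z
\]
has nonzero image in the domain $\Fp[X^{V/H}]$ for every prime $p$ and
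every oblique $H$. The factors $X_i-1$ have nonzero image. So the
condition is that, for each oblique $H$, the sums $\sum_{z\in L}w_z$
over the translates $L$ of $H$ have gcd 1. When $d=2$, a line of
irrational slope contains at most one lattice point, so the condition
for irrational slopes follows from the condition for any rational
slope. We recover Theorems 3.1 and 4.2 of \cite{K}.

For other tiles the irrational slopes do matter. The union of the unit
square and its translate by $(\sqrt2,1)$ satisfies conditions 1 and 2.
It fails condition 3 for the line through $(\sqrt2,1)$, and for no
other line.
\end{example}

\begin{example}
Let $T$ be the L-shape left when a unit square is removed from one
corner of an $a\times a$ square, where $a>1$. Then
$\delta(T)=a\otimes a-1\otimes1$ is symmetric. Condition 3 holds,
because in each oblique direction some line meets $T$ in a single
convex corner. Condition 2 reads $\sigma_1(a)\sigma_2(a)\neq1$. Hence
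$T$ $\Z$-shapetiles a square if and only if $a$ is algebraic and $1/a$
is not a conjugate of $a$. This holds for $a=\sqrt2$ and
$a=(1+\sqrt5)/2$, and fails for $a=2+\sqrt3$ and $a=\pi$.
\end{example}

Next we permit arbitrary rotations and reflections. The planar case of
the following corollary belongs to the problem on rectangles studied in
\cite{KK1}.

\begin{cor} \label{similar}
Let $B$ be a box with edge lengths $a_1,\dots,a_d$, let $\T$ be the set
of its images under all orthogonal maps, and let $A$ be $\Z$ or $\Q$.
Then $\T$ $A$-shapetiles a cube if and only if the matrix
$(\sigma_i(a_j))$ has nonzero permanent for all field embeddings
$\sigma_1,\dots,\sigma_d:\Q(a_1,\dots,a_d)\to\C$.
\end{cor}

\proof A {\em frame} is a set of $d$ mutually perpendicular lines
through 0. For each frame $\Theta$ choose unit vectors $b_1,\dots,b_d$
along its lines and put $\omega_{\Theta}=1/\prod_i\ip{\xi}{b_i}$. These
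functions are linearly independent, by induction on $d$. Indeed, given
a relation which involves $\Theta$, multiply it by $\ip{\xi}{b_1}$ and
restrict to $\xi\in b_1^{\perp}$. The frames which do not contain
$\R b_1$ drop out, and what remains is a nontrivial relation among
distinct frames of $b_1^{\perp}$.

A rotated box with edges along $\Theta$ has its polynomial in
$\omega_{\Theta}\Z[X^V]$. So in any signed tiling of $C$ by such boxes,
those with edges parallel to the axes already sum to $C$. We may
therefore replace $\T$ by the boxes $B_{\pi}$ with edge lengths
$a_{\pi(1)},\dots,a_{\pi(d)}$. Put $\delta=\sum_{\pi}\delta(B_{\pi})$,
which lies in $\Sigma$. If $1=\sum_{\pi}\alpha_{\pi}\delta(B_{\pi})$
with $\alpha_{\pi}\in\Sigma$, then averaging over permutations of the
factors gives $1=(\sum_{\pi}\alpha_{\pi})\delta/d!$, so $\delta$ is a
unit. Conversely, if $\delta$ is a unit then $1=\delta^{-1}\delta$ is
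such a combination. The images of $\delta$ in $\C$ are the permanents
in the statement, so the case $A=\Q$ follows from Lemmas~\ref{tensor}
and~\ref{unit}. The additional condition in Proposition~\ref{cube}
holds because each oblique hyperplane has a translate meeting $B$ in a
single corner.~\qed

\begin{example}
For a $1\times1\times\sqrt2$ box the permanents are
$2(\pm\sqrt2\pm\sqrt2\pm\sqrt2)$, and none is zero. So its similar
copies give a $\Z$-weighted tiling of a cube. For a $1\times\sqrt2$
rectangle one of the permanents is $\sqrt2-\sqrt2$, so its similar
copies give no signed tiling of a square.
\end{example}

Finally we consider planar tiles with slanted edges. Let $T$ be a
$\Q$-linear combination of triangles with rational vertices. Orienting
the triangles counterclockwise, write the boundary of $T$ as a sum of
directed segments $[p_j,q_j]$ with weights $w_j\in\Q$. For $t\in\Q$ put
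$b_t=(t,1)$. If the $j$th segment is parallel to $b_t$, write
$q_j-p_j=\eta_jb_t$. Define
\[
h_t=\sum_jw_j\eta_j\in\Q,\qquad
c_t=\sum_jw_j\eta_j\,\frac{p_j+q_j}{2}\in\Q^2,
\]
where the sums run over the segments parallel to $b_t$. Thus $h_t$ and
$c_t$ are the signed mass and the first moment of the edges in this
direction.

\begin{cor} \label{polygon}
The tile $T$ $\Q$-shapetiles a square if and only if its weighted area
is nonzero and there is a point $z\in\Q^2$ such that $c_t=h_tz$ for all
$t\neq0$.
\end{cor}

\proof Put $\omega_t=1/(\xi_1(t\xi_1+\xi_2))$. These functions are
linearly independent, and $\omega_0=\omega$. By Green's theorem
$\widehat T(\xi)=\xi_1^{-1}\int_{\partial T}e^{\ip{\xi}{x}}dx_2$. So a
segment parallel to $b_t$ contributes
$w_j\omega_t(X^{q_j}-X^{p_j})$ to $f_T$, and horizontal segments
contribute nothing. Hence
\[
m_0(T)=0,\qquad m_1(T)=\sum_t\omega_t\otimes h_t\bar b_t,\qquad
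m_2(T)=2\sum_t\omega_t\otimes\bar b_t\bar c_t.
\]
The part of $\M_{\Q}(\{T\})$ of degree 2 consists of the elements
$\frac{\alpha}{2}m_2(T)-\bar z\,m_1(T)$ with $\alpha\in\Q$ and
$z\in\Q^2$. By Corollary~\ref{field} and the description of the moments
of $C$ in the proof of Proposition~\ref{cube}, $T$ $\Q$-shapetiles a
square if and only if one of these equals
$\omega\otimes\bar e_1\bar e_2$. As $b_0=e_2$, this means that
\[
\alpha c_t-h_tz=0\quad(t\neq0),\qquad \alpha c_0-h_0z=e_1.
\]
Green's theorem also gives $\sum_th_t=0$ and
$\sum_tc_t={\rm area}(T)\,e_1$. So in the presence of the equations
with $t\neq0$, the last equation is equivalent to
$\alpha\cdot{\rm area}(T)=1$. Replacing $z$ by $z/\alpha$ gives the
result.~\qed

\begin{example}
Cut two opposite corners off a rectangle along parallel lines, leaving
a hexagon with rational vertices. There is one slanted direction $b_t$.
If the two cuts have different lengths then $h_t\neq0$, and we may take
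$z=c_t/h_t$. If they have the same length then $h_t=0$ and $c_t\neq0$.
So the hexagon $\Q$-shapetiles a square exactly when the two cuts
differ in length.
\end{example}

\end{document}
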